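\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{\mathscr H}
\newcommand{\F}{\mathfrak F}
\newcommand{\Cl}{\mathscr E}
\newcommand{\E}{\mathbb E}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Extensions of the Schatten classes]
{Extensions of the Schatten classes:\\ an elementary computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabello S\'anchez determined the spaces $\Ext_B(S^p,S^q)$ of extensions of one
Schatten class by another, as quasi Banach modules over $B=B(\Hi)$, for all
$0<p,q\le\infty$. We give a self-contained and elementary proof of his theorem.
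Vanishing for $q<p$ is obtained by examining a centralizer at a point where it
almost attains its norm, with no use of Haagerup spaces or of their ultrapowers.
The extension attached to a twisted Hilbert space is given by a Gaussian
average, with no use of type, summing operators or lifting theorems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hi$ be the separable, infinite-dimensional complex Hilbert space and let
$B=B(\Hi)$. The Schatten classes $S^p$, with $S^\infty$ the compact operators,
are quasi Banach $B$-modules. The exact sequences
\begin{equation}\label{ext}
0\To S^q\To Z\stackrel{\pi}{\To} S^p\To 0
\end{equation}
of quasi Banach modules and continuous homomorphisms form, up to equivalence, a
linear space $\Ext_B(S^p,S^q)$. Extensions of quasi Banach spaces give in the
same way the spaces $\Ext_\C(X,Y)$. Our purpose is to give a simpler proof of
the main result of \cite{C21}.

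\begin{theorem}[Cabello S\'anchez]\label{main}
There are linear isomorphisms
\[
\Ext_B(S^p,S^q)\cong
\begin{cases}
0 & \text{if $0<q<p\le\infty$ or $p=q=\infty$},\\
\Ext_\C(S^1,\C) & \text{if $0<p=q<\infty$},\\
\Ext_\C(\Hi,\Hi) & \text{if $0<p<q\le\infty$}.
\end{cases}
\]
\end{theorem}

\subsection{Summary}
Section~\ref{s:cent} translates the problem into the language of centralizers.

Section~\ref{s:base} proves vanishing when $q\le2<p$. If an approximate module
map almost attains its norm at $h\ge0$, then the smoothness of $S^{p/2}$ forces
it to be dominated by the Hilbertian seminorm $f\mapsto\|h^{p/2-1}f\|_2$. For
that seminorm, every $f$ is close to some $ha$ with control on $\|a\|$. So the
map is essentially determined by its value at $h$.

Section~\ref{s:shift} shows that this restricted case is enough to shift both
indices at will. When $q<p$ we can shift until $p=\infty$, where vanishing is
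immediate. This gives the first line of Theorem~\ref{main}.

Section~\ref{s:less} proves the third line. Its main point is that
\[
f\longmapsto \E\,[\gamma\otimes\phi(f\gamma)]\qquad(\gamma\text{ a Gaussian vector})
\]
is a centralizer on $S^2$ whenever $\phi$ is a measurable quasilinear map on
$\Hi$. Section~\ref{s:equal} proves the second line.

\subsection{Background}
Centralizers are due to Kalton \cite{K88}, who studied them on the Schatten
classes in \cite{K89}. The commutative counterpart of Theorem~\ref{main} is in
\cite{C14}. As far as we know, the proof in \cite{C21} is the only earlier one.
For $q<p$ it passes to ultrapowers, represents them as Haagerup spaces by
Raynaud's theorem \cite{R}, and applies the description of module maps due to
Junge and Sherman \cite{JS}. For $p\le q$ it uses $\gamma$-summing operators,
the local convexity and type of twisted Hilbert spaces, and a lifting theorem
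of Pisier. None of these results is needed here.

We keep the frame of \cite{C21}. In particular, we take from it the
localization by projections, the normalization by an almost nearest morphism,
the two shifting constructions, the spatial part, and the duality argument of
Section~\ref{s:equal}. All of them are proved below. What is new is
Lemma~\ref{stab}, the observation that the range $q\le2<p$ suffices, and
Lemma~\ref{gauss}. The first step of Lemma~\ref{stab} is in the spirit of
Pietsch's domination theorem \cite{P}, and the Gaussian projection behind
Lemma~\ref{gauss} is familiar from the theory of $K$-convexity.
Lemmas~\ref{factor} and~\ref{douglas} are variants of Douglas' factorization
lemma \cite{D}. Lemma~\ref{kspace} is a theorem of Kalton \cite{K78}, for which
we include a short proof; see \cite{C04} for another.

\subsection{Notation and tools}
Transposition exchanges left and right modules, so we use right modules
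throughout. We write $\F$ for the finite rank operators, $\|a\|$ for the
operator norm, and $e_f$ for the projection onto $(\ker f)^\perp$. We agree
that $|f|^0=e_f$. The operator $x\otimes y$ sends $z$ to $\langle z|x\rangle y$,
so that $(x\otimes y)a=a^*x\otimes y$. A unit vector $\eta\in\Hi$ is fixed.
The letter $M$ denotes constants depending only on the indices.

A map $\phi$ between quasinormed spaces is \emph{homogeneous} if it commutes
with complex scalars. We then put $\|\phi\|=\sup_{\|x\|\le1}\|\phi(x)\|$ and
call $\phi$ \emph{bounded} if this is finite. A homogeneous map is
\emph{quasilinear}, with constant $Q$, if
\[
\|\phi(x+y)-\phi(x)-\phi(y)\|\le Q(\|x\|+\|y\|).
\]
Whenever a map is defined by choosing its values, we choose on one vector of
each line and extend by homogeneity.

We use three classical facts about Schatten classes; see \cite{M}.
\begin{itemize}
\item H\"older's inequality $\|gf\|_q\le\|g\|_r\|f\|_s$ holds for
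$1/q=1/r+1/s$. Testing on a power of $|g|$, or on rank one operators if
$r=\infty$, gives
\begin{equation}\label{sharp}
\|g\|_r=\sup\{\|gf\|_q: f\in\F,\ \|f\|_s\le1\}\qquad(g\in\F).
\end{equation}
\item The functional $\|\cdot\|_q^{\min(1,q)}$ is subadditive.
\item For $1<r<\infty$ the space $S^r$ is uniformly smooth: there is a function
$\omega$ with $\omega(t)\to0$ as $t\downarrow0$ such that
$\|f+tg\|_r+\|f-tg\|_r\le2+t\omega(t)$ whenever $\|f\|_r=1$ and $\|g\|_r\le1$.
\end{itemize}

\section{From extensions to centralizers}\label{s:cent}

\begin{definition}
A \emph{$(p,q)$-centralizer} is a homogeneous map $\Phi:\F\to\F$ such that
$\Phi(f)=\Phi(f)e_f$ and, for some constant $R$,
\[
\|\Phi(fa)-\Phi(f)a\|_q\le R\,\|f\|_p\|a\|\qquad(f\in\F,\ a\in B).
\]
The least such $R$ is denoted by $R(\Phi)$. The quantity $\|\Phi\|$ refers to
$\|\cdot\|_p$ on the domain and $\|\cdot\|_q$ on the range.
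\end{definition}

Every linear map $L:\Hi\to\Hi$, bounded or not, defines a morphism of modules
$f\mapsto Lf$, which we also call $L$. There are no other morphisms
$\alpha:\F\to S^q$, because
$\alpha(x\otimes y)=\alpha(\eta\otimes y)(x\otimes\eta)=x\otimes Ly$ with
$Ly=\alpha(\eta\otimes y)\eta$. We denote by $\Cl(p,q)$ the space of
$(p,q)$-centralizers modulo those of the form ``morphism plus bounded''.

\begin{lemma}\label{factor}
Let $f,g\in\F$ and $k=(ff^*+gg^*)^{1/2}$. Then $f=ka$ and $g=kb$ with
$aa^*+bb^*\le1$, and $\|k\|_p\le M(\|f\|_p+\|g\|_p)$.
\end{lemma}

\begin{proof}
Invert $k$ on its range and put $a=k^{-1}f$, $b=k^{-1}g$. Then
$aa^*+bb^*=e_k$, and so $k=fa^*+gb^*$.
\end{proof}

Comparing $\Phi(f)$, $\Phi(g)$, $\Phi(f+g)$ with $\Phi(k)a$, $\Phi(k)b$,
$\Phi(k)(a+b)$, we see that every centralizer is quasilinear, with constant at
most $MR(\Phi)$.

\begin{proposition}\label{dict}
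$\Ext_B(S^p,S^q)\cong\Cl(p,q)$ for all $0<p,q\le\infty$.
\end{proposition}

\begin{proof}
Given \eqref{ext}, the open mapping theorem provides a bounded homogeneous
section $\beta$ of $\pi$ over $\F$. Replacing $\beta(f)$ by $\beta(f)e_f$, we
may assume that the two agree. Choose a linear $\lambda:\Hi\to Z$ with
$\pi\lambda(y)=\eta\otimes y$. Then
$\Lambda(x\otimes y)=\lambda(y)(x\otimes\eta)$ defines a morphism $\F\to Z$
which is also a section. The difference $\Phi=\beta-\Lambda$ is a centralizer.
Other choices of the two sections change it by a bounded map and a morphism.

The map $(g,f)\mapsto g+\Lambda f=(g-\Phi f)+\beta f$ identifies $S^q\times\F$
with the dense submodule $\pi^{-1}(\F)$. Under this identification the
quasinorm of $Z$ is equivalent to
\begin{equation}\label{twist}
\|g-\Phi f\|_q+\|f\|_p.
\end{equation}
If $\Phi-\Phi'-L$ is bounded, then $(g,f)\mapsto(g-Lf,f)$ extends to an
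equivalence of the corresponding extensions. So the class of $\Phi$ determines
that of \eqref{ext}.

Conversely, for any centralizer $\Phi$, formula \eqref{twist} makes
$S^q\times\F$ a quasinormed module. Its completion is an extension with
centralizer $\Phi$, as is seen by taking $\beta f=(\Phi f,f)$ and
$\Lambda f=(0,f)$. Finally, adding sections shows that the Baer sum corresponds
to the sum of centralizers, and likewise for scalar multiples.
\end{proof}

The same proof, with any linear section $\Lambda$, gives the classical
description of $\Ext_\C(X,Y)$ from \cite{K78,KP}. It is the space of
quasilinear maps from a dense subspace of $X$ to $Y$, modulo those of the form
``linear plus bounded''.

\section{The case $q\le2<p$}\label{s:base}

The object of this section is the following estimate.

\begin{theorem}\label{base}
Suppose that $0<q\le2<p<\infty$, or that $p=\infty$ and $0<q\le\infty$. For
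every $(p,q)$-centralizer $\Phi$ there is a morphism $L$ with
$\|\Phi-L\|\le MR(\Phi)$.
\end{theorem}

We begin with two short lemmas.

\begin{lemma}\label{local}
Let $\Phi$ be a $(p,q)$-centralizer and $D\ge0$. Suppose that for each finite
rank projection $e$ there is a morphism $L_e$ with
$\|\Phi f-L_ef\|_q\le D\|f\|_p$ whenever $f=ef$. Then $\|\Phi-L\|\le D$ for
some morphism $L$.
\end{lemma}

\begin{proof}
Taking $f=\eta\otimes y$, we see that the net $(L_ey)_e$ is eventually bounded
for each $y$. Let $Ly$ be its weak limit along an ultrafilter refining the
order filter. Fix $f\in\F$ and let $P$ project onto the range of $\Phi f-Lf$.
The operators $P(\Phi f-L_ef)$ lie in the finite-dimensional space $PBe_f$ and
converge to $\Phi f-Lf$. So the estimate passes to the limit.
\end{proof}

\begin{lemma}\label{douglas}
Let $f,g\in\F$ satisfy $\|fe\|_2^2\le\|ge\|_2^2+\delta^2$ for every projection
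$e$, where $\delta\ge0$. Then $\|f-bg\|_2\le\delta$ for some contraction $b$.
\end{lemma}

\begin{proof}
Let $\tau=(f^*f-g^*g)_+$. Taking $e=e_\tau$ gives $\tr\tau\le\delta^2$. Since
$f^*f\le g^*g+\tau$, the rule $(gx,\tau^{1/2}x)\mapsto fx$ extends to a
contraction $\Hi\oplus\Hi\to\Hi$. Thus $f=bg+b'\tau^{1/2}$ with $b,b'$
contractions.
\end{proof}

Let $q\le2$ and $1/q=1/m+1/2$. An operator $X\in\F$ with polar decomposition
$u|X|$ factors as
\begin{equation}\label{cW}
X=cW,\qquad c=u|X|^{q/m},\qquad W=|X|^{q/2},\qquad \|c\|_m\|W\|_2=\|X\|_q.
\end{equation}
As $\|Xa\|_q\le\|c\|_m\|Wa\|_2$, it follows that
\begin{equation}\label{super}
\|Xa\|_q^2+\|Xb\|_q^2\le\|X\|_q^2\qquad\text{if } aa^*+bb^*\le1.
\end{equation}

\begin{lemma}\label{stab}
Let $0<q\le2<p<\infty$, and let $\Phi_n$ be $(p,q)$-centralizers with
$\|\Phi_n\|=1$ and $R(\Phi_n)\to0$. Then $\|\Phi_n-L_n\|\to0$ for suitable
morphisms $L_n$.
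\end{lemma}

\begin{proof}
We omit the index $n$. The symbol $o(1)$ refers to $n\to\infty$, and $\approx$
means equality up to an operator of $S^q$-quasinorm $o(1)$. Both are uniform
for $f,g$ in bounded subsets of $(\F,\|\cdot\|_p)$ and $a$ in bounded subsets
of $B$. Thus $\Phi(fa)\approx\Phi(f)a$ and $\Phi(f+g)\approx\Phi f+\Phi g$.

Choose $h$ with $\|h\|_p=1$ and $\|\Phi h\|_q=1-o(1)$. Since $h=|h^*|u$ for a
partial isometry $u$, we may replace $h$ by $|h^*|$ and assume $h\ge0$. Put
\[
X=\Phi h,\qquad v=h^{p/2-1},\qquad w=vh=h^{p/2},
\]
so that $\|w\|_2=1$.

\medskip\noindent
\emph{Step 1. Uniformly for $f$ in bounded sets,}
\begin{equation}\label{dom}
\|\Phi f\|_q\le\|vf\|_2+o(1).
\end{equation}
We may suppose $\|f\|_p\le1$. Fix $t>0$ and apply Lemma~\ref{factor} to $h$ and
$\sqrt t\,f$, so that $k^2=h^2+tff^*$. We have $\Phi(k)a\approx X$ and
$\Phi(k)b\approx\sqrt t\,\Phi f$. By \eqref{super},
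\[
1+t\|\Phi f\|_q^2-o(1)\le\|\Phi k\|_q^2\le\|k\|_p^2=\|h^2+tff^*\|_{p/2}.
\]
The operator $h^{p-2}$ has norm one in the dual of $S^{p/2}$, and pairing with
it gives $\|h^2-tff^*\|_{p/2}\ge1-t\|vf\|_2^2$. By uniform smoothness,
\[
\|h^2+tff^*\|_{p/2}\le1+t\|vf\|_2^2+t\omega(t).
\]
Hence $\|\Phi f\|_q^2\le\|vf\|_2^2+\omega(t)+o(1)$ for each fixed $t$, and
\eqref{dom} follows.

\medskip\noindent
\emph{Step 2. There is an operator $L$ such that}
\begin{equation}\label{L}
Lh\approx X\qquad\text{and}\qquad\|Lf\|_q\le2\|vf\|_2\quad(f\in\F).
\end{equation}
Write $X=cW$ as in \eqref{cW}; here $\|c\|_m\le1$ and $\|W\|_2\le1$. Let $e$ be
any projection and put $a=1+e$, so that $a^2=1+3e$ and $a^{-2}=1-\frac34e$. With
$1/r=1/q+1/2$, H\"older's inequality and \eqref{dom}, applied to $ha$, give
\[
\|X\|_q^{1+q/2}=\|XW\|_r\le\|Xa\|_q\|a^{-1}W\|_2
\le\|wa\|_2\|a^{-1}W\|_2+o(1).
\]
Squaring, we obtain
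\[
1-o(1)\le\bigl(1+3\|we\|_2^2\bigr)\bigl(1-\tfrac34\|We\|_2^2\bigr)
\le1+3\|we\|_2^2-\tfrac34\|We\|_2^2.
\]
So $\|We\|_2^2\le\|2we\|_2^2+o(1)$, uniformly in $e$. Lemma~\ref{douglas}
provides a contraction $b$ with $\|W-2bw\|_2=o(1)$, and $L=2cbv$ satisfies
\eqref{L}.

\medskip\noindent
\emph{Step 3. For each $\delta>0$ there is $N$, depending only on $\delta$ and
$p$, such that every $f\in\F$ with $\|f\|_p\le1$ can be written as}
\begin{equation}\label{dec}
f=ha+g,\qquad\|a\|\le N,\qquad\|vg\|_2\le\delta.
\end{equation}
Define $\sigma>2$ by $1/2=1/p+1/\sigma$, so that $v^\sigma=w^2$. Given a
projection $e$, let $(x_j)$ be an orthonormal basis of $e\Hi$ diagonalizing
$ev^2e$. By Jensen's inequality,
\[
\|ve\|_\sigma^\sigma=\sum_j\langle v^2x_j|x_j\rangle^{\sigma/2}
\le\sum_j\langle v^\sigma x_j|x_j\rangle=\|we\|_2^2.
\]
Since $4/\sigma<2$, there is $N$ with $t^{4/\sigma}\le N^2t^2+\delta^2$ for all
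$t\ge0$. Then
\[
\|f^*ve\|_2^2\le\|ve\|_\sigma^2\le\|we\|_2^{4/\sigma}\le\|Nwe\|_2^2+\delta^2.
\]
By Lemma~\ref{douglas}, after taking adjoints, $\|vf-wa\|_2\le\delta$ for some
$a$ with $\|a\|\le N$. This is \eqref{dec}.

\medskip
To conclude, fix $\delta$ and decompose $f$ as in \eqref{dec}. As
$\|a\|\le N$ and $\|g\|_p\le1+N$,
\[
\Phi f-Lf\approx(X-Lh)a+\Phi g-Lg\approx\Phi g-Lg.
\]
By \eqref{dom} and \eqref{L}, $\|\Phi g\|_q\le\delta+o(1)$ and
$\|Lg\|_q\le2\delta$. Hence $\limsup_n\|\Phi-L\|\le M\delta$. Since $L$ does
not depend on $\delta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
We may assume $R(\Phi)>0$, as otherwise $\Phi$ is a morphism. For a finite rank
projection $e$,
\begin{equation}\label{corner}
\|\Phi(ef)-\Phi(e)f\|_q\le R(\Phi)\|e\|_p\|f\|_p.
\end{equation}
If $p=\infty$, Lemma~\ref{local} applies at once, with $L_e=\Phi(e)$ and
$D=R(\Phi)$.

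Now let $q\le2<p<\infty$ and write $d(\Phi)=\inf_L\|\Phi-L\|$. We claim that
$d(\Phi)\le MR(\Phi)$ whenever $d(\Phi)$ is finite. If not, subtracting
morphisms and rescaling produces centralizers with $\|\Phi_n\|=1$,
$d(\Phi_n)\ge1/2$ and $R(\Phi_n)\to0$, contrary to Lemma~\ref{stab}.

For arbitrary $\Phi$, each centralizer $\Phi_e(f)=\Phi(ef)$ has
$R(\Phi_e)\le R(\Phi)$, and $d(\Phi_e)$ is finite by \eqref{corner}. Apply the
claim to each $\Phi_e$, and then Lemma~\ref{local}.
\end{proof}

\section{Shifting the indices, and the case $p>q$}\label{s:shift}

Let $0<p',q'\le\infty$ and $0<s<\infty$, and put
\[
1/p=1/p'+1/s,\qquad 1/q=1/q'+1/s.
\]
Each $h=u|h|\in\F$ is the product of $h'=u|h|^{p/p'}$ and $h''=|h|^{p/s}$, and
$\|h\|_p=\|h'\|_{p'}\|h''\|_s$. The \emph{shift} of a $(p',q')$-centralizer
$\Psi$ is the homogeneous map
\[
\Psi_s(h)=\Psi(h')h''.
\]

\begin{proposition}\label{shift}
The map $\Psi\mapsto\Psi_s$ induces a linear injection
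$\Cl(p',q')\to\Cl(p,q)$. If $q\le2<s$, it is an isomorphism.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{link}
\|\Psi_s(gf)-\Psi(g)f\|_q\le MR(\Psi)\|g\|_{p'}\|f\|_s\qquad(f,g\in\F).
\end{equation}
Put $h=gf$. If $h=0$, both terms on the left vanish. Otherwise we move positive
scalars between the factors, so that $\|g\|_{p'}=\|h'\|_{p'}=1$ and
$\|h''\|_s\le\|f\|_s$. Write $g=ka$ and $h'=kb$ by Lemma~\ref{factor}. Since
$k(af-bh'')=0$ and $\Psi(k)=\Psi(k)e_k$, we have $\Psi(k)af=\Psi(k)bh''$. This
operator is within $MR(\Psi)\|f\|_s$ of both $\Psi(g)f$ and $\Psi(h')h''$,
which proves \eqref{link}.

Taking $g=h'$ and $f=h''a$ in \eqref{link} shows that $\Psi_s$ is a
$(p,q)$-centralizer with $R(\Psi_s)\le MR(\Psi)$. The shift is linear and fixes
morphisms. By H\"older's inequality, \eqref{sharp} and \eqref{link},
\begin{equation}\label{norms}
\|\Psi_s\|\le\|\Psi\|\le M\bigl(\|\Psi_s\|+R(\Psi)\bigr).
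\end{equation}
So the induced map is well defined and injective.

Suppose $q\le2<s$ and let $\Phi$ be a $(p,q)$-centralizer. For $g\in\F$, the
map $f\mapsto\Phi(gf)$ is an $(s,q)$-centralizer with constant at most
$R(\Phi)\|g\|_{p'}$. Let $L_g$ be the morphism that Theorem~\ref{base} gives for
it, and set $\Psi(g)=L_ge_g$. Testing on $e_gf$, we get
\[
\|\Phi(gf)-\Psi(g)f\|_q\le MR(\Phi)\|g\|_{p'}\|f\|_s.
\]
Compare this estimate for the two factorizations $(ga)f=g(af)$ and use
\eqref{sharp}. It follows that $\Psi$ is a $(p',q')$-centralizer with
$R(\Psi)\le MR(\Phi)$. The same estimate gives $\|\Phi-\Psi_s\|\le MR(\Phi)$.
\end{proof}

\begin{corollary}\label{chain}
If $q_1,q_2<\infty$ and $1/q_1-1/p_1=1/q_2-1/p_2$, then $\Cl(p_1,q_1)$ and
$\Cl(p_2,q_2)$ are isomorphic through finitely many shifts and inverses of
shifts.
\end{corollary}

\begin{proof}
If $2<q_i<\infty$, the shift with $1/s=1/2-1/q_i$ brings the second index to
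$2$, and it has $s>2$. Once the second index is at most $2$, finitely many
shifts with $s>2$ bring it to any smaller value. So both pairs can be brought
to the same one by isomorphisms.
\end{proof}

We can now prove the first line of Theorem~\ref{main}, in quantitative form.

\begin{theorem}\label{vanish}
If $0<q<p\le\infty$ or $p=q=\infty$, then $\Cl(p,q)=0$. More precisely, every
$(p,q)$-centralizer $\Phi$ is within $MR(\Phi)$ of a morphism.
\end{theorem}

\begin{proof}
The case $p=\infty$ is part of Theorem~\ref{base}. If $q<p<\infty$, then
Corollary~\ref{chain} gives $\Cl(p,q)\cong\Cl(\infty,r)=0$, where
$1/r=1/q-1/p$. The bounds in the proof of Proposition~\ref{shift} carry the
quantitative statement across each of these shifts in both directions.
\end{proof}

\section{The case $p<q$}\label{s:less}

The \emph{spatial part} of a $(p,q)$-centralizer $\Phi$ is the quasilinear map
$\phi(y)=\Phi(\eta\otimes y)\eta$ on $\Hi$. Since
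$x\otimes y=(\eta\otimes y)(x\otimes\eta)$,
\begin{equation}\label{spatial}
\|\Phi(x\otimes y)-x\otimes\phi(y)\|_q\le R(\Phi)\|x\|\|y\|.
\end{equation}
The spatial part of a morphism $L$ is $L$, and that of a bounded map is
bounded. So we have a linear map
\[
J:\Cl(p,q)\To\Ext_\C(\Hi,\Hi).
\]
Shifts do not change the spatial part: if $h=\eta\otimes y$ with $\|y\|=1$, then
$h'=h$ and $h''=\eta\otimes\eta$.

\subsection{A Gaussian average}

\begin{lemma}\label{gauss}
Every quasilinear $\phi:\Hi\to\Hi$ differs by a bounded map from the spatial
part of a $(2,2)$-centralizer.
\end{lemma}

\begin{proof}
Let $Q>0$ be a quasilinearity constant for $\phi$. We first deal with
measurability. On a finite-dimensional subspace $V$ the map $\phi$ is bounded,
as one sees by expanding in a basis. Take a finite $\delta$-net of the unit
sphere of $V$, where $\delta\le1$ and $\delta\|\phi|_V\|\le Q$. For a unit
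vector $y\in V$ and $t\ge0$ put $\phi_V(ty)=t\phi(y')$, where $y'$ is the first
point of the net within $\delta$ of $y$. Then $\phi_V$ is Borel and
\begin{equation}\label{borel}
\|\phi_V(y)-\phi(y)\|\le3Q\|y\|\qquad(y\in V).
\end{equation}

For $f\in\F$ with range $V$, define
\[
\Gamma(f)=\E\,[\gamma\otimes\phi_V(f\gamma)],
\]
where $\gamma$ is a standard complex Gaussian vector in a finite-dimensional
space $E\supset e_f\Hi$. The choice of $E$ is irrelevant, because
$(1-e_f)\gamma$ is centered and independent of $f\gamma$. In particular
$\Gamma(f)=\Gamma(f)e_f$. The map $\Gamma$ is homogeneous, since $\phi_V$ is
positively homogeneous and the law of $\gamma$ is invariant under unimodular
scalars. For any square integrable $\Hi$-valued random vector $\xi$, Bessel's
inequality gives
\begin{equation}\label{bessel}
\|\E\,[\gamma\otimes\xi]\|_2^2\le\E\|\xi\|^2.
\end{equation}

Let $a$ be a contraction, let $V'$ be the range of $fa$, and take $E$ containing
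$e_f\Hi$ and $e_{fa}\Hi$. Compressing $a$ to $E$ does not change $e_fa$, hence
it changes neither $fa$ nor $\Gamma(f)a$. So we regard $a$ as an operator on
$E$. Let $\gamma'$ be an independent copy of $\gamma$, and put
\[
b=(1-aa^*)^{1/2},\qquad\zeta=a\gamma+b\gamma'.
\]
Then $\zeta$ is standard Gaussian in $E$. Moreover $\gamma-a^*\zeta$ is centered
and uncorrelated with $\zeta$, hence independent of it. Therefore
\[
\E\,[\gamma\otimes\phi_V(f\zeta)]=\E\,[a^*\zeta\otimes\phi_V(f\zeta)]=\Gamma(f)a.
\]
Also $\E\,[\gamma\otimes\phi_V(fb\gamma')]=0$. It follows that
$\Gamma(f)a-\Gamma(fa)=\E\,[\gamma\otimes\xi]$, with
\[
\xi=\phi_V(fa\gamma+fb\gamma')-\phi_{V'}(fa\gamma)-\phi_V(fb\gamma').
\]
By quasilinearity and \eqref{borel},
$\|\xi\|\le7Q(\|fa\gamma\|+\|fb\gamma'\|)$. Now \eqref{bessel} yields
$\|\Gamma(f)a-\Gamma(fa)\|_2\le14Q\|f\|_2$, so $\Gamma$ is a centralizer.

Finally, for $f=\eta\otimes y$ we may take $\gamma=g\eta$, with $g$ a scalar
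Gaussian. Then $\Gamma(f)\eta=\E\,[\bar g\,\phi_V(gy)]$, which is within
$3Q\|y\|$ of $\E\,[\bar g\,\phi(gy)]=\phi(y)$.
\end{proof}

\subsection{The spatial part is an isomorphism}
The next result contains the third line of Theorem~\ref{main}.

\begin{theorem}
Let $0<p<\infty$. The map $J:\Cl(p,q)\to\Ext_\C(\Hi,\Hi)$ is onto if
$p\le q\le\infty$, and it is an isomorphism if $p<q\le\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{gauss}, $J$ is onto for the pair $(2,2)$. By
Corollary~\ref{chain} it is onto for $(p,p)$. Every $(p,p)$-centralizer is a
$(p,q)$-centralizer when $q\ge p$, and surjectivity follows.

Now let $p<q$. The shift with $s=1$ is injective and preserves spatial parts,
so to prove injectivity we may assume $p<q\le1$. Suppose $J[\Phi]=0$. After
subtracting a morphism, the spatial part of $\Phi$ is bounded. By
\eqref{spatial} there is $A$ with $\|\Phi f\|_q\le A\|f\|_p$ for $f$ of rank
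one. Put $R=R(\Phi)$ and define $N$ by
\[
N^q=3R^q+A^q+2^{1-q/p}N^q,
\]
which is possible as $q>p$. We prove $\|\Phi f\|_q\le N\|f\|_p$ by induction on
the rank, the case $f=0$ being trivial.

Let $f=\sum_is_i\,x_i\otimes y_i$ be a Schmidt expansion with $\sum_is_i^p=1$,
and let $j$ be the first index with $s_1^p+\dots+s_j^p>1/2$. Let $e_-,e_0,e_+$
project onto the spans of the $x_i$ with $i<j$, $i=j$, $i>j$, respectively. The
operators $fe_\pm$ have smaller rank than $f$, and $\|fe_\pm\|_p^p\le1/2$.
Since $\Phi f=\Phi(f)(e_-+e_0+e_+)$,
\begin{align*}
\|\Phi f\|_q^q
&\le3R^q+\|\Phi(fe_0)\|_q^q+\|\Phi(fe_-)\|_q^q+\|\Phi(fe_+)\|_q^q\\
&\le3R^q+A^q+2\cdot2^{-q/p}N^q=N^q.
\end{align*}
Thus $\Phi$ is bounded.
\end{proof}

\section{The case $p=q$ and minimal extensions}\label{s:equal}

We need the fact that Hilbert spaces are $\mathcal K$-spaces. It follows from a
scalar version of the argument of Section~\ref{s:base}.

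\begin{lemma}[Kalton]\label{kspace}
If $\psi$ is a quasilinear functional on a Hilbert space, with constant $Q$,
then $\|\psi-\ell\|\le6Q$ for some linear functional $\ell$.
\end{lemma}

\begin{proof}
By taking a pointwise limit along an ultrafilter, we may assume the space is
finite-dimensional. Then $\psi$ is bounded. Subtracting a nearest linear
functional, we may assume that $D=\|\psi\|$ is its distance to the linear
functionals.

Given $\varepsilon>0$, choose a unit vector $h$ with
$\psi(h)\ge D-\varepsilon$. If $f\perp h$ is a unit vector, rotated so that
$\psi(f)\ge0$, then $\psi(h)+\psi(f)\le\sqrt2D+2Q$. So
$|\psi(f)|\le(\sqrt2-1)D+2Q+\varepsilon$ for all unit vectors $f\perp h$. By
quasilinearity,
\[
D\le\bigl\|\psi-\psi(h)\langle\,\cdot\,|h\rangle\bigr\|
\le(\sqrt2-1)D+(2+\sqrt2)Q+\varepsilon.
\]
Hence $D\le(3+2\sqrt2)Q\le6Q$.
\end{proof}

By Corollary~\ref{chain}, $\Cl(p,p)\cong\Cl(1,1)$ for every finite $p$. So the
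following result completes the proof of Theorem~\ref{main}.

\begin{theorem}
The map $\Phi\mapsto\tr\circ\,\Phi$ induces an isomorphism from $\Cl(1,1)$ onto
$\Ext_\C(S^1,\C)$.
\end{theorem}

\begin{proof}
The functional $\tr\circ\,\Phi$ is quasilinear on $(\F,\|\cdot\|_1)$. It is
linear when $\Phi$ is a morphism and bounded when $\Phi$ is bounded. So the
induced map is well defined.

Suppose $\|\tr\circ\,\Phi-\ell\|=A<\infty$, with $\ell$ linear. By
\eqref{spatial}, $x\mapsto\ell(x\otimes y)$ is bounded for each $y$. Hence
$\ell(x\otimes y)=\langle Ly|x\rangle$ for a linear map $L$, that is,
$\ell(f)=\tr(Lf)$. For every contraction $a$,
\[
|\tr((\Phi f-Lf)a)|\le|\tr\Phi(fa)-\ell(fa)|+R(\Phi)\|f\|_1
\le(A+R(\Phi))\|f\|_1.
\]
So $\Phi-L$ is bounded, which proves injectivity.

Now let $\varphi$ be a quasilinear functional on $(\F,\|\cdot\|_1)$, with
constant $Q$. If $(y_i)$ is a Hamel basis of $\Hi$, then $\F$ is the algebraic
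direct sum of the Hilbert spaces $\{x\otimes y_i:x\in\Hi\}$. By
Lemma~\ref{kspace} we may subtract a linear functional and assume that
$\varphi$ is bounded on each summand. By quasilinearity it is then bounded on
$e\F$ for every finite rank projection $e$.

For $g\in\F$, consider $f\mapsto\varphi(gf)$ on the Hilbert space
$e_g\F\subset S^2$. This functional is bounded, and it is quasilinear with
constant $Q\|g\|_2$. The linear functional that Lemma~\ref{kspace} gives for it
is therefore bounded too. So there is $\Psi(g)=\Psi(g)e_g$ with
\begin{equation}\label{dual}
|\varphi(gf)-\tr(\Psi(g)f)|\le6Q\|g\|_2\|f\|_2
\end{equation}
for $f\in e_g\F$, and hence for all $f\in\F$. Comparing \eqref{dual} for the
factorizations $(ga)f=g(af)$ gives
$\|\Psi(ga)-\Psi(g)a\|_2\le12Q\|g\|_2\|a\|$. Thus $\Psi$ is a
$(2,2)$-centralizer. Its shift $\Psi_2$ is a $(1,1)$-centralizer, and
\eqref{dual} with $g=h'$ and $f=h''$ gives
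$\|\varphi-\tr\circ\,\Psi_2\|\le6Q$.
\end{proof}

\section{Concluding remarks}

$\bigstar$ Theorem~\ref{main} remains true if $S^\infty$ is taken to be $B$.
Every extension with quotient $B$ splits, by lifting the identity. With $B$ as
the submodule, Proposition~\ref{dict} holds with the same space
$\Cl(p,\infty)$, because our centralizers take finite rank values.

$\bigstar$ The pair $(\infty,\infty)$ shows that Corollary~\ref{chain} needs
its finiteness assumption. Undoing a shift to reach $q'=\infty$ would require
Theorem~\ref{base} for the pair $(s,s)$, where it fails. This is why the case
$p<q=\infty$ was reached through the inclusion $S^p\subset S^\infty$.

\end{document}
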